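\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\E{{\mathbb E}}
\def\I{{\mathbf 1}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\bN{{\mathbf N}}
\def\bPhi{{\bar\Phi}}
\def\a{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\eps{\varepsilon}

\begin{document}

\title{Poisson point processes: The sharp Gaussian tail of the convex distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bound $e^{-s^2/4}$ in the large deviation inequality for the convex distance is replaced by the asymptotically optimal bound $(\frac 2\pi+o(1))\,s^{-2}e^{-s^2/4}$. This follows from an asymptotic Gaussian isoperimetric inequality, which is proved for Poisson point processes with $\sigma$-finite intensity measure and for product measures.
\end{abstract}

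\section{Introduction and statement of results}

Talagrand's inequality for the convex distance \cite{Tal} is a basic tool in concentration of measure, with many applications in combinatorics and stochastic geometry. For arbitrary product measures it plays the role that the isoperimetric inequality of Borell \cite{Bor} and Sudakov and Tsirelson \cite{ST} plays for Gaussian measures. We show that at large distances the convex distance obeys the Gaussian isoperimetric bound itself, up to a factor tending to one.

Let $X=(X_1,\dots,X_n)$ have independent coordinates with values in a measurable space $E$. For $x\in E^n$ and measurable $A\subset E^n$ the convex distance is
$$
d_T(x,A)=\sup_{\a\ge 0,\ \|\a\|_2\le 1}\ \inf_{y\in A}\ \sum_{i=1}^n\a_i\I(x_i\ne y_i),
$$
and we put $A_s=\{x: d_T(x,A)\le s\}$. Talagrand \cite[Sections 4.1 and 4.2]{Tal} proved that
\begin{equation}\label{eq:Tal}
\P(X\in A)\,\P(X\notin A_s)\le e^{-s^2/4}
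\end{equation}
and, more precisely, that for $\P(X\in A)\ge a$ and $s\ge\sqrt{2\log(1/a)}$
\begin{equation}\label{eq:Tal2}
\P(X\notin A_s)\le\exp\Big(-\frac12\big(s-\sqrt{2\log(1/a)}\,\big)^2\Big).
\end{equation}
Other proofs and extensions are due to Marton \cite{Mar}, Dembo \cite{Dem} and Samson \cite{Sam}.

\bigskip
For point processes assume that singletons in $E$ are measurable. Let $\bN(E)$ be the space of finite or countable sums of Dirac measures with finite multiplicities, equipped with its usual $\sigma$-field. We regard a Poisson point process $\eta$ with $\sigma$-finite intensity measure as a random element of $\bN(E)$, see \cite[Chapter 3]{LP}. For $\xi,\nu\in\bN(E)$ let $\xi\backslash\nu$ be the counting measure with multiplicities $(\xi(x)-\nu(x))_+$. Reitzner \cite{Rei} introduced the convex distance
$$
d_T^\pi(\xi,A)=\sup_{\a\ge0,\ \int\a^2d\xi\le1}\ \inf_{\nu\in A}\ \int\a\,d(\xi\backslash\nu)
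$$
and the parallel sets $A_s^\pi=\{\xi:d_T^\pi(\xi,A)\le s\}$. For finite intensity measures on locally compact second countable Hausdorff spaces he showed that
\begin{equation}\label{eq:Rei}
\P(\eta\in A)\,\P(\eta\notin A_s^\pi)\le e^{-s^2/4}.
\end{equation}
Bachmann and Peccati \cite{BP} derived an inequality of this type by the entropy method on the Poisson space. Gozlan, Herry and Peccati \cite{GHP} proved transport inequalities of Marton's type for $\sigma$-finite intensity measures and used them to recover and extend (\ref{eq:Rei}).

The constant $\frac14$ in the exponent cannot be improved, but the order of magnitude can. Our main result determines the best possible right hand side asymptotically. Denote by $\varphi$ and $\Phi$ the standard normal density and distribution function, and put $\bPhi=1-\Phi$. The letter $C$ stands for absolute constants which may change from line to line. If a parallel set is not measurable, the probability of its complement is read as an inner probability.

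\begin{theorem}\label{th:main}
Let $\eta$ be a Poisson point process on $E$ with $\sigma$-finite intensity measure. For every measurable $A\subset\bN(E)$ and every $s>0$,
$$
\P(\eta\in A)\,\P(\eta\notin A_s^\pi)\le(1+Cs^{-1/6})\,\bPhi(s/2)^2
\le(1+Cs^{-1/6})\,\frac{2}{\pi s^2}\,e^{-s^2/4}.
$$
For every $s>0$ the supremum of the left hand side over all $\eta$ and $A$ is at least $\bPhi(s/2)^2$. In particular, the factor $s^{-2}$ and the constant $2/\pi$ are optimal.
\end{theorem}

This is a consequence of the following isoperimetric inequality.

\begin{theorem}\label{th:iso}
Let $\eta$ and $A$ be as above, let $s>1$ and $0<a\le1-1/s$. If $\P(\eta\in A)\ge a$, then
$$
\P(\eta\notin A_s^\pi)\le(1+Cs^{-1/6})\,\bPhi\big(s+\Phi^{-1}(a)\big).
$$
For all such $s$ and $a$ the supremum of the left hand side is at least $\bPhi(s+\Phi^{-1}(a))$.
\end{theorem}

Talagrand's original inequalities admit the same improvement.

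\begin{theorem}\label{th:prod}
Theorems \ref{th:main} and \ref{th:iso} remain true if $\eta$ and $A_s^\pi$ are replaced by $X$ and $A_s$, where $X$ is any random vector with independent coordinates.
\end{theorem}

For $a=\frac12$ the bound is $(1+o(1))\bPhi(s)$. The right hand side of (\ref{eq:Tal2}) is then larger by a factor of order $s\,e^{s\sqrt{2\log2}}$. As a typical consequence, let $F:\bN(E)\to\R$ be measurable, and assume that for each $\xi$ there is an $\a\ge0$ with $\int\a^2d\xi\le1$ such that $F(\xi)\le F(\nu)+\int\a\,d(\xi\backslash\nu)$ for all $\nu$. If $\mathrm{med}$ is a median of $F(\eta)$, the choice $A=\{F\le\mathrm{med}\}$ gives
$$
\P(F(\eta)>\mathrm{med}+s)\le(1+Cs^{-1/6})\,\bPhi(s),\qquad s\ge2 .
$$

Polynomial factors missing from exponential bounds were found for sums by Talagrand \cite{Tal2}, and for martingales and separately Lipschitz functions by Bentkus \cite{Ben} and Pinelis \cite{Pin}. We know of no earlier result of this kind for the convex distance. The constant $C$ produced by our proof is large, so for small $s$ one should keep (\ref{eq:Tal}) and (\ref{eq:Rei}). The factor $1+Cs^{-1/6}$ cannot be omitted for all $s$, and we have not been able to decide whether it can be omitted for large $s$, see Section \ref{sec:opt}.

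We work first on finite product spaces and pass to Poisson point processes at the end. The main new tool is an inequality of Bobkov's type with a one-sided logarithmic gradient and constant one. Applied to a smoothed distance function, it controls the distribution in two windows of length $2\log s$, one next to $A$ and one next to the complement of $A_s$. An inequality between two exponential moments bridges the gap between the windows. This second inequality contains a third order gain, which pays for the discretization error in the first.

\section{Finite product spaces}\label{sec:fin}

In this and the next section $\Omega$ is a finite set, and functions on $\Omega^n$ are random variables with respect to the uniform distribution $P$.

Let $I=\varphi\circ\Phi^{-1}$ on $(0,1)$. This function is positive and concave, with $I(p)=I(1-p)$, $I(0+)=0$ and $I''=-1/I$. For $F:\Omega^n\to(0,1)$ let $F_i(y)$ be the minimum of $F$ over all points which agree with $y$ outside the $i$-th coordinate. The induction in the following proof is that of Bobkov \cite{Bob}. For related inequalities with other discrete gradients see Bobkov and G\"otze \cite{BG}.

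\begin{lemma}\label{le:Bob}
For every $F:\Omega^n\to(0,1)$,
$$
I(\E F)\le\E\Big(I(F)^2+\sum_{i=1}^nF^2\log^2\frac F{F_i}\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
For $0<p\le q<1$ put $\gamma(p,q)=q\log(q/p)$ and $T(p,q)=I(p)+I'(p)(q-p)$. By concavity $I'(p)\le I(p)/p$ and $0<T(p,q)\le I(p)q/p$. Using $q-p\le\gamma(p,q)$ we get
$$
-\partial_pT^2=2T\,\frac{q-p}{I(p)}\le\frac{2q}p\,\gamma=-\partial_p\gamma^2 .
$$
Since $T(q,q)=I(q)$ and $\gamma(q,q)=0$, it follows that $T(p,q)^2\le I(q)^2+\gamma(p,q)^2$. For $n=1$ take $p=\min F$. Concavity gives $I(\E F)\le\E\,T(p,F)$, and the claim follows.

For $n>1$ let $\E_1$ and $\E_2$ denote integration over the first $n-1$ coordinates and over the last one. Put $H=\E_1F$. The function $\gamma$ is jointly convex and decreasing in $p$, and $\min H\ge\E_1F_n$. Hence $0\le\gamma(\min H,H)\le\E_1\gamma(F_n,F)$. The case $n=1$ and the induction hypothesis yield
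$$
I(\E F)\le\E_2\bigg(\Big[\E_1\Big(I(F)^2+\sum_{i<n}\gamma(F_i,F)^2\Big)^{1/2}\Big]^2+\big[\E_1\gamma(F_n,F)\big]^2\bigg)^{1/2}.
$$
Convexity of the Euclidean norm in $\R^2$ finishes the proof.
\end{proof}

Now let $s>0$ and $\emptyset\ne B\subset\Omega^n$. Assume that for each $x\in B$ a vector $\a^x$ is given with
\begin{equation}\label{eq:alpha}
\|\a^x\|_2=1,\qquad0\le\a_i^x\le1/s .
\end{equation}
We define
\begin{equation}\label{def:f}
f(y)=s-\min_{x\in B}\sum_{i=1}^n\a_i^x\I(x_i\ne y_i),\qquad D(x)=\sum_{i=1}^n(s\a_i^x)^3\le s^2,
\end{equation}
and put $D_-=\min_BD$ and $D_+=\max\{1,\max_BD\}$. For a random variable $V$ let
$$
\La_\la(V)=\frac1\la\log\E e^{\la V},\qquad\La_0(V)=\E V,\qquad m_V(\la)=\La_\la(V)-\frac\la2 .
$$
If $V$ is normal with variance one, then $m_V$ is constant and equals the mean.

For $\la_1<0<\la_2$ the next lemma is a variant of the inequalities in \cite[Section 4.2]{Tal}, \cite{Dem} and \cite{Sam}. We need parameters of arbitrary sign, and therefore tensorize as in the usual proof of hypercontractivity.

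\begin{lemma}\label{le:Lap}
Let $\la_1<\la_2$ and assume that $\beta:=\la_2-\la_1/2>-s$. Then
$$
\La_{\la_2}(f)-\La_{\la_1}(f)\le(\la_2-\la_1)\max_{x\in B}\sum_{i=1}^n\int_0^{\a_i^x}\frac{h\,dh}{1+\beta h}.
$$
\end{lemma}

\begin{proof}
Put $e_\la(h)=\int_0^he^{\la v}dv$. For $h\ge0$ define $q(h)\in[0,h]$ by $e_{\la_2}(q(h))=e_{\la_1}(h)$. With $w=e_{\la_1}(h)$ we have $q'(h)=(1+\la_1w)/(1+\la_2w)\in(0,1]$. The inequality $v/(e^v-1)\ge1-v/2$, valid for all real $v$, gives $1/w\ge1/h-\la_1/2$. Therefore
\begin{equation}\label{eq:q}
1-q'(h)=\frac{\la_2-\la_1}{1/w+\la_2}\le\frac{(\la_2-\la_1)h}{1+\beta h},\qquad0<h\le1/s .
\end{equation}

To a function $\ell(y)=c+\sum_i\a_i\I(y_i=x_i)$ with $c\in\R$ and $\a_i\ge0$ associate $\tilde\ell(y)=c+\sum_iq(\a_i)\I(y_i=x_i)$. For a finite family of such functions let $g=\max\ell$ and $\tilde g=\max\tilde\ell$. We claim that
\begin{equation}\label{eq:hyp}
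\La_{\la_2}(\tilde g)\le\La_{\la_1}(g).
\end{equation}
For $n=1$ we may assume $\min g=0$, so that $c\le0$ for each $\ell$. Since $q$ is increasing and $1$-Lipschitz, $c+q(\a_1)\le q((c+\a_1)_+)$. Thus $\tilde g\le q(g)$, and
$$
\La_{\la_2}(\tilde g)\le\La_{\la_2}(q(g))=q(\La_{\la_1}(g))\le\La_{\la_1}(g).
$$
For $n>1$ let $\La^{(1)}$ act on the first $n-1$ coordinates and $\La^{(2)}$ on the last one. Every function $u$ satisfies
$$
\La^{(1)}_{\la_2}\La^{(2)}_{\la_1}u\le\La^{(2)}_{\la_1}\La^{(1)}_{\la_2}u .
$$
For $\la_2>0$ this is the concavity of the power mean of order $\la_1/\la_2<1$, applied to $e^{\la_2u}$. The case $\la_2\le0$ follows on replacing $(u,\la_1,\la_2)$ by $(-u,-\la_2,-\la_1)$ and exchanging the two groups of coordinates. Let $g^*$ be the maximum obtained when $q$ is applied only to the first $n-1$ weights. The case $n=1$, the last inequality and the induction hypothesis give
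$$
\La^{(1)}_{\la_2}\La^{(2)}_{\la_2}\tilde g\le\La^{(1)}_{\la_2}\La^{(2)}_{\la_1}g^*
\le\La^{(2)}_{\la_1}\La^{(1)}_{\la_2}g^*\le\La^{(2)}_{\la_1}\La^{(1)}_{\la_1}g,
$$
which is (\ref{eq:hyp}).

The function $f$ is such a maximum, and $f\le\tilde f+\max_x\sum_i(\a_i^x-q(\a_i^x))$. The lemma follows from (\ref{eq:q}) and (\ref{eq:hyp}).
\end{proof}

\section{Smoothed distance functions}\label{sec:smooth}

We keep the function $f$ from (\ref{def:f}). Throughout this section $s\ge s_0$, where $s_0$ is a sufficiently large absolute constant, and
$$
L=\log s,\qquad M=10L,\qquad\eps=s^{-1/5},\qquad R=\eps^{-2}.
$$
We perturb $f$ by a noise which is typically much smaller than $1/s$, but whose tail is heavy enough to smooth jumps of size $1/s$. Define
$$
r(u)=\begin{cases}\max\{4,\,MRe^{Ru}\},&u\le0,\\[1mm] MR\,e^{-4u}(1+Ru)^{-2},&u\ge0,\end{cases}
\qquad K(u)=\exp\Big(-\int_u^\infty r\Big).
$$
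Then $K:\R\to(0,1)$ is a distribution function with continuous density $K'=rK$. Since $\int_{-1/R}^0r\ge5L$, we have for $u\ge0$
\begin{equation}\label{eq:tails}
\begin{gathered}
1-K(u)\le\int_u^\infty r\le\min\Big\{\frac{r(u)}4,\ \frac{Me^{-4u}}{1+Ru}\Big\},\\
K(-u)\le e^{-4u},\qquad K(-u-1/R)\le s^{-5}e^{-4u}.
\end{gathered}
\end{equation}
Let $\zeta$ have distribution function $K$ and be independent of $f$. Put
$$
Y=f-\zeta/s,\qquad G(t)=\P(Y\le t).
$$
Integrating (\ref{eq:tails}) gives $\E e^{2|\zeta|}\le1+CL^2/R\le1+\eps$. Consequently
\begin{equation}\label{eq:fY}
|m_Y(\la)-m_f(\la)|\le\La_{2s}(|\zeta|/s)\le\frac\eps{2s}\qquad\mbox{for }|\la|\le2s .
\end{equation}

The normal distribution function solves $I(\Phi)=\Phi'$. The next lemma says that $G$ grows almost as fast.

\begin{lemma}\label{le:ode}
There is an absolute constant $C_1\ge1$ such that, with $\delta=C_1\eps D_+/s$,
\begin{equation}\label{eq:ode}
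I(G(t))\le(1+\delta)\,G'(t)+e^{-8L^2}\,\E e^{\theta(Y-t)}
\end{equation}
for all $t\in\R$ and $|\theta|\le2s$.
\end{lemma}

\begin{proof}
We need two estimates for $K$. The first is
\begin{equation}\label{eq:ratio}
\int_{u-g}^ur\le r(u)\,g\,(1+CRg)\qquad\mbox{for }u\in\R,\ 0\le g\le1 .
\end{equation}
For $u\le0$ this holds because $r$ is nondecreasing on $(-\infty,0]$. If $u>0$ and $1+Ru\ge2Rg$, then every $v\in[u-g,u]$ satisfies
$$
\frac{r(v)}{r(u)}\le\frac{r(v_+)}{r(u)}\le e^{4g}\min\{2,1+Rg\}^2\le1+CRg .
$$
If $u>0$ and $1+Ru<2Rg$, then $u<2$ and $r(u)\ge Me^{-8}/(4Rg^2)$, whereas the integral is at most $\int_{-1}^\infty r\le6M$. This proves (\ref{eq:ratio}).

The second estimate is
\begin{equation}\label{eq:IK}
I(K(u))\le CL\,K'(u)+e^{-9L^2}e^{-2|u|}.
\end{equation}
Put $w=K(u)(1-K(u))$. By (\ref{eq:tails}), and since $r\ge4$ on $(-\infty,0]$, we have $w\le K'(u)/4$ and $w\le Me^{-4|u|}$. The standard asymptotics $I(p)\sim p\sqrt{2\log(1/p)}$ for $p\to0$ show that $I(K(u))\le Cw\sqrt{\log(1/w)}$. If $w\ge e^{-40L^2}$, this is at most $CLw$. Otherwise it is at most $Cw^{3/4}\le Ce^{-10L^2}\sqrt M\,e^{-2|u|}$. This proves (\ref{eq:IK}).

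Now put $U=s(f-t)$ and $F=K(U)$. Then $\E F=1-G(t)$ and $G'(t)=s\,\E K'(U)$. Fix $y\in\Omega^n$, let $x$ attain the minimum in (\ref{def:f}), and put $g_i=s\a_i^x\in[0,1]$. A change of the $i$-th coordinate of $y$ lowers $U$ by at most $g_i$. Hence $F_i\ge K(U-g_i)$ at $y$, and (\ref{eq:ratio}) gives
$$
\sum_iF^2\log^2\frac F{F_i}\le K'(U)^2\sum_ig_i^2(1+CRg_i)^2\le K'(U)^2\,(s^2+CR^2D_+).
$$
By Lemma \ref{le:Bob} and (\ref{eq:IK}),
$$
I(G(t))\le(s^2+CR^2D_++CL^2)^{1/2}\,\E K'(U)+e^{-9L^2}\,\E e^{-2|U|}.
$$
It remains to note that $L\le R$, that $R^2/s^2=\eps/s$, and that $\E e^{-2|U|}\le\E e^{\theta(f-t)}\le2\,\E e^{\theta(Y-t)}$ by (\ref{eq:fY}).
\end{proof}

Next we turn information on a single quantile into information on an exponential moment, with almost no loss.

\begin{lemma}\label{le:quant}
Let $t_0\in\R$ and $-L/2\le z\le3s/2$.
\begin{itemize}
\item[(a)] If $\P(Y\le t_0)\ge\bPhi(z)$, then $m_Y(L-z)\le t_0+z+8L\delta$.
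\item[(b)] If $\P(Y\ge t_0)\ge\bPhi(z)$, then $m_Y(z-L)\ge t_0-z-8L\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\theta$ and $\theta+L$ lie in $[-3L,3L]$, then Lemma \ref{le:Lap} applies to this pair with $\beta\ge-L/2$. Together with (\ref{eq:fY}) it gives
\begin{equation}\label{eq:mono}
m_Y(\theta+L)-m_Y(\theta)\le\frac{L^2}{2s}+\frac\eps s\le\frac1L .
\end{equation}
Below we use only (\ref{eq:ode}) and (\ref{eq:mono}). Both are preserved under translations of $Y$. They are also preserved under $Y\mapsto-Y$, because $I$ is symmetric and $m_{-Y}(\theta)=-m_Y(-\theta)$. So it suffices to prove (a), and with $\la=L-z\le3L/2$ we may assume $m_Y(\la)=0$. Then $\La_\la$ takes the same value for $Y$ as for a standard normal variable, and Fubini's theorem yields, also for $\la=0$,
\begin{equation}\label{eq:zero}
\int_\R e^{\la t}\,(G(t)-\Phi(t))\,dt=0 .
\end{equation}
Suppose that (a) fails. Then $G(-z-8L\delta)\ge\Phi(-z)$. We show that the integral in (\ref{eq:zero}) is positive.

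Consider first the window $J=[\la-L,\la+L]$, whose left endpoint is $-z$. For $v\in J$ put
$$
t(v)=v-8L\delta+3\delta(v+z)\le v-2L\delta .
$$
At the point $t(v)$ the last term in (\ref{eq:ode}) can be bounded by $e^{-4L^2}\varphi(v)$. Indeed, if $\la\le0$, take $\theta=\la$ and use
$$
\E e^{\la(Y-t(v))}\le e^{\la^2/2-\la v}=\frac{\varphi(v)}{\varphi(v-\la)}\le\frac{\varphi(v)}{\varphi(L)}.
$$
If $\la>0$, take $\theta=0$ and use $|v|\le5L/2$. Put $\delta_0=e^{-L^2/4}$ and note that $\delta\ge\delta_0$. At every $v\in J$ with $G(t(v))=\Phi(v)$ we obtain from (\ref{eq:ode})
$$
\frac d{dv}G(t(v))\ge\frac{1+3\delta}{1+\delta}\,(1-e^{-4L^2})\,\varphi(v)>\varphi(v).
$$
Thus $G(t(v))-\Phi(v)$ is nonnegative at $v=-z$ and has positive derivative at each of its zeros. It is therefore nonnegative on $J$, and so $G(v-\delta_0)\ge\Phi(v)$ on $J$. In particular $G\ge\Phi$ on $J$, and $G(t)\ge\Phi(t+\delta_0)$ for $t\in[\la-1,\la]$. For these $t$ and $0\le h\le\delta_0$,
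$$
e^{\la t}\varphi(t+h)=e^{\la^2/2-\la h}\varphi(t+h-\la)\ge\tfrac15e^{\la^2/2}.
$$
It follows that
\begin{equation}\label{eq:inside}
\int_Je^{\la t}\,(G-\Phi)\,dt\ge\tfrac15\,e^{\la^2/2-L^2/4}.
\end{equation}

Outside $J$ we use that $\Phi(t)\le e^{\theta^2/2-\theta t}$ for all $\theta\le0$. To the left of $J$ take $\theta=\la-L$ if $\la\le L$, and $\theta=0$ if $L<\la\le3L/2$. In both cases
$$
\int_{-\infty}^{\la-L}e^{\la t}\,(\Phi-G)\,dt\le e^{\la^2/2-3L^2/8}.
$$
To the right of $J$ take $\theta=\la+L$. If $\theta\le0$, we bound $\Phi-G$ by $\Phi$ as before. If $\theta>0$, then (\ref{eq:mono}) gives $\theta\,m_Y(\theta)\le3$, and by Markov's inequality $\Phi(t)-G(t)\le1-G(t)\le e^{3+\theta^2/2-\theta t}$. In both cases
$$
\int_{\la+L}^\infty e^{\la t}\,(\Phi-G)\,dt\le e^{3+\la^2/2-L^2/2}.
$$
For large $L$ the last two bounds and (\ref{eq:inside}) contradict (\ref{eq:zero}).
\end{proof}

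\begin{lemma}\label{le:sum}
Let $z_1,z_2\ge-L/2$ satisfy $s-1\le z_1+z_2\le5s/4$. If $\P(Y\le\eps/s)\ge\bPhi(z_1)$ and $\P(Y\ge s-\eps/s)\ge\bPhi(z_2)$, then, with an absolute constant $C_2$,
$$
z_1+z_2\ge s+\frac1s\Big(\frac{D_-}{20}-C_2L\eps D_+\Big).
$$
\end{lemma}

\begin{proof}
Put $\la_1=L-z_1$ and $\la_2=z_2-L$. Then $|\la_i|\le2s$, $\la_2-\la_1\ge3s/4$ and $\beta=\la_2-\la_1/2\ge s/4$. For $0\le h\le1/s$ this implies $1/(1+\beta h)\le1-sh/5$. Lemma \ref{le:Lap} gives
$$
m_f(\la_1)-m_f(\la_2)\ge(\la_2-\la_1)\frac{D_-}{15s^2}\ge\frac{D_-}{20s}.
$$
By (\ref{eq:fY}) and Lemma \ref{le:quant}, the left hand side is at most $z_1+z_2-s+3\eps/s+16L\delta$.
\end{proof}

\section{The convex distance}\label{sec:dT}

Here we prove the upper bounds in Theorem \ref{th:prod}. The essential case is that of the uniform distribution $P$ on $\Omega^n$.

\begin{theorem}\label{th:fin}
Let $s>1$, $0<a\le1-1/s$ and $t=s+\Phi^{-1}(a)$. If $A\subset\Omega^n$ satisfies $P(A)\ge a$, then
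$$
P(\Omega^n\setminus A_s)\le(1+Cs^{-1/6})\,\bPhi(t).
$$
\end{theorem}

\begin{proof}
For $s\le s_0$ the number $t$ is bounded from above, and the claim holds for large $C$. Let $s\ge s_0$. Then $\Phi^{-1}(a)\le\sqrt{2L}\le L/2$. If $t<-L/4$, then $\bPhi(t)\ge1-1/s$ and the claim is again trivial. So assume $t\ge-L/4$, and put $\tau=\max\{1,t\}\le2s$.

For $x\notin A_s$ let $g\in[0,1]^n$ be the point of minimal norm in the convex hull of the vectors $(\I(x_i\ne y_i))_{i\le n}$, $y\in A$, as in \cite{Tal}. The Cauchy--Schwarz inequality gives $\|g\|_2\ge d_T(x,A)>s$, and minimality gives $\sum_ig_i\I(x_i\ne y_i)\ge\|g\|_2^2$ for all $y\in A$. Thus $\a^x=g/\|g\|_2$ satisfies (\ref{eq:alpha}) and
$$
\sum_i\a_i^x\I(x_i\ne y_i)\ge s\qquad\mbox{for all }y\in A .
$$
Put $D_0=100Ls/\tau\ge1$, and split the complement of $A_s$ into the sets
$$
B_0=\{x:D(x)\le D_0\},\qquad B_j=\{x:2^{j-1}D_0<D(x)\le2^jD_0\},\quad j\ge1 .
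$$
Since $D\le s^2$, the set $B_j$ is empty for $j>3L$.

Fix a nonempty $B_j$, and form $f$ and $Y$ with $B=B_j$. Then $f\le0$ on $A$ and $f=s$ on $B_j$. By (\ref{eq:tails}),
\begin{equation}\label{eq:ends}
\P(Y\le\eps/s)\ge(1-s^{-5})\,a,\qquad\P(Y\ge s-\eps/s)\ge(1-M\eps)\,P(B_j).
\end{equation}
Recall that $-(\log\bPhi)'(v)=\varphi(v)/\bPhi(v)$ is increasing and lies between $v$ and $v_++1$. At $v=-\Phi^{-1}(a)=s-t$ it equals $I(a)/a\ge(1-a)/2\ge1/(2s)$. Hence $z_1=s-t+s^{-2}$ satisfies $z_1\ge-L/2$ and
$$
\bPhi(z_1)\le a\,e^{-1/(2s^3)}\le\P(Y\le\eps/s).
$$
Choose
$$
z_2=t-L^3\eps/\tau\quad\mbox{if }j=0,\qquad z_2=t+2L/\tau\quad\mbox{if }j\ge1 .
$$
In both cases $z_1$ and $z_2$ lie in the range required in Lemma \ref{le:sum}, but the conclusion of that lemma is false. Indeed, $z_1+z_2-s=s^{-2}+z_2-t$ and $s^{-2}\le\eps/\tau$. For $j=0$ we have $D_+\le D_0$, and the conclusion would give $z_1+z_2-s\ge-100C_2L^2\eps/\tau$. For $j\ge1$ we have $D_+\le2D_-$ and $D_-\ge D_0$, and it would give $z_1+z_2-s\ge D_0/(40s)=5L/(2\tau)$. Both are impossible for large $s_0$.

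Therefore $\P(Y\ge s-\eps/s)<\bPhi(z_2)$. Using (\ref{eq:ends}) and summing over $j$ we obtain
$$
(1-M\eps)\,P(\Omega^n\setminus A_s)\le\bPhi(t-L^3\eps/\tau)+3L\,\bPhi(t+2L/\tau).
$$
Since $\varphi/\bPhi\le2\tau$ on $(-\infty,t]$, the first summand is at most $e^{2L^3\eps}\,\bPhi(t)$. Moreover $\bPhi(t+2L/\tau)\le s^{-2}\bPhi(t)$. For $t\ge1$ this follows from $\varphi/\bPhi\ge t$ on $[t,\infty)$, and for $t<1$ from $\bPhi(t+2L)\le\bPhi(L)\le s^{-2}\bPhi(1)$. Altogether
$$
P(\Omega^n\setminus A_s)\le(1+CL^3\eps)\,\bPhi(t)\le(1+Cs^{-1/6})\,\bPhi(t).
$$
\end{proof}

Now let $X$ be any random vector with independent coordinates. Let $\P(X\in A)\ge a$, and let $B$ be a measurable set disjoint from $A_s$. Take $\Omega=\{1,\dots,k\}$ and independent random variables $X_{i,j}$, $j\in\Omega$, with $X_{i,j}$ distributed as $X_i$. For $y\in\Omega^n$ put $X(y)=(X_{1,y_1},\dots,X_{n,y_n})$, and define the random sets
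$$
A'=\{y:X(y)\in A\},\qquad B'=\{y:X(y)\in B\}.
$$
Since $X_{i,x_i}\ne X_{i,y_i}$ implies $x_i\ne y_i$, we have $d_T(x,A')>s$ for $x\in B'$.

The vectors $X(x)$ and $X(y)$ are independent unless $x_i=y_i$ for some $i$. Hence $P(A')$ and $P(B')$ have variance at most $n/k$, and their means are $\P(X\in A)$ and $\P(X\in B)$. Given $0<\rho<a$, for large $k$ there is thus an outcome with $P(A')>a-\rho$ and $P(B')>\P(X\in B)-\rho$. Applying Theorem \ref{th:fin} and letting $\rho\to0$ proves
\begin{equation}\label{eq:isoX}
\P(X\notin A_s)\le(1+Cs^{-1/6})\,\bPhi(s+\Phi^{-1}(a)).
\end{equation}

Finally we deduce
\begin{equation}\label{eq:prodX}
\P(X\in A)\,\P(X\notin A_s)\le(1+Cs^{-1/6})\,\bPhi(s/2)^2 .
\end{equation}
We may assume that $s$ is large and that $\P(X\in A)>0$. If $\P(X\in A)=\bPhi(z)\le\frac12$, combine (\ref{eq:isoX}) with $\bPhi(z)\bPhi(s-z)\le\bPhi(s/2)^2$, which holds because $\bPhi$ is log-concave. If $\P(X\in A)>\frac12$, use (\ref{eq:isoX}) with $a=\frac12$ and note that $\bPhi(s)\le\bPhi(s/2)^2$ for large $s$.

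\section{Poisson point processes}

Let $\eta$ have $\sigma$-finite intensity measure $\mu$. Let $\P(\eta\in A)\ge a$, and let $B$ be a measurable set disjoint from $A_s^\pi$. We represent $\eta$ as a thinning of a denser process and condition on the latter.

Let $\sum_{i\le\kappa}\delta_{Z_i}$, with $0\le\kappa\le\infty$, be a Poisson point process with intensity measure $k\mu$. Colour its points independently and uniformly with colours from $\Omega=\{1,\dots,k\}$. By the marking theorem \cite[Chapter 5]{LP} the colour classes $\eta_1,\dots,\eta_k$ are independent copies of $\eta$. Denote by $P$ the uniform product measure on $\Omega^\N$, and for $y\in\Omega^\N$ put
$$
\xi_y=\sum_{i\le\kappa}\I(y_i=1)\,\delta_{Z_i},\qquad A'=\{y:\xi_y\in A\},\qquad B'=\{y:\xi_y\in B\}.
$$
By the symmetry of the colours, $P(A')$ is the conditional expectation of $\frac1k\sum_j\I(\eta_j\in A)$ given $\kappa$ and the $Z_i$. It therefore has mean $\P(\eta\in A)$ and variance at most $1/k$, and the analogous statement holds for $P(B')$.

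Given $0<\rho<a$, choose $k$ large and fix an outcome of $\kappa$ and the $Z_i$ with $P(A')>a-\rho$ and $P(B')>\P(\eta\in B)-\rho$. By inner regularity there is a compact set $A''\subset A'$ with $P(A'')>a-\rho$.

Let $x\in B'$. There are $s'>s$ and $\a\ge0$ with $\int\a^2d\xi_x\le1$ and $\int\a\,d(\xi_x\backslash\nu)>s'$ for all $\nu\in A$. Put $\a_i=\a(Z_i)$ if $i\le\kappa$ and $x_i=1$, and $\a_i=0$ otherwise. Then $\sum_i\a_i^2\le1$. The multiplicity of a point $p$ in $\xi_x\backslash\xi_y$ is at most the number of indices $i$ with $Z_i=p$, $x_i=1$ and $y_i\ne1$. Consequently
$$
\sum_{i=1}^\infty\a_i\I(x_i\ne y_i)\ge\int\a\,d(\xi_x\backslash\xi_y)>s'\qquad\mbox{for all }y\in A''.
$$
The open sets $\{y:\sum_{i\le n}\a_i\I(x_i\ne y_i)>s'\}$ increase with $n$ and cover $A''$. If $\pi_n$ denotes the projection onto $\Omega^n$, compactness shows that $d_T(\pi_nx,\pi_nA'')>s$ for all large $n$.

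The set $\pi_nA''$ has measure at least $a-\rho$. Fatou's lemma and Theorem \ref{th:fin} give
\begin{align*}
\P(\eta\in B)-\rho&\le\liminf_{n\to\infty}P\big(\{x:d_T(\pi_nx,\pi_nA'')>s\}\big)\\
&\le(1+Cs^{-1/6})\,\bPhi\big(s+\Phi^{-1}(a-\rho)\big).
\end{align*}
Letting $\rho\to0$ proves the upper bound in Theorem \ref{th:iso}. The first inequality in Theorem \ref{th:main} follows from it just as (\ref{eq:prodX}) follows from (\ref{eq:isoX}). The second one is the estimate $\bPhi(v)\le\varphi(v)/v$ for $v=s/2$.

\section{Optimality}\label{sec:opt}

It remains to prove the lower bounds in Theorems \ref{th:main}--\ref{th:prod}. Fix $z\in\R$ and let $\mu(E)=\la<\infty$. Put $N=\eta(E)$ and $A=\{\nu:\nu(E)\le\la-z\sqrt\la\}$. On the event $N>0$ the constant function $\a=N^{-1/2}$ shows that
$$
d_T^\pi(\eta,A)\ge\frac{N-\la+z\sqrt\la}{\sqrt N}.
$$
As $\la\to\infty$, the central limit theorem gives
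$$
\P(\eta\in A)\to\bPhi(z),\qquad\liminf\P(\eta\notin A_s^\pi)\ge\bPhi(s-z).
$$
For Theorem \ref{th:main} take $z=s/2$, and recall that $\bPhi(s/2)^2\sim\frac2{\pi s^2}e^{-s^2/4}$ as $s\to\infty$. For Theorem \ref{th:iso} let $z$ increase to $-\Phi^{-1}(a)$. For Theorem \ref{th:prod} the same computation applies to Bernoulli variables $X_1,\dots,X_n$ with mean $n^{-1/2}$, where now $N=\sum_iX_i$, $\la=\sqrt n$, $A=\{y\in\{0,1\}^n:\sum_iy_i\le\la-z\sqrt\la\}$ and $\a=X/\sqrt N$.

The exact Gaussian inequality
\begin{equation}\label{eq:exact}
\P(\eta\in A)\,\P(\eta\notin A_s^\pi)\le\bPhi(s/2)^2
\end{equation}
is false for $0<s<1$. To see this let $\mu(E)=\log2$ and let $A$ consist of the zero measure. Then $d_T^\pi(\eta,A)=\sqrt N$, and the left hand side equals $\frac14$. Theorem \ref{th:main} shows that any violation of (\ref{eq:exact}) has relative size $O(s^{-1/6})$, and we do not expect this rate to be optimal. It remains open whether (\ref{eq:exact}) holds for all sufficiently large $s$, and whether for large $s$ the restriction $a\le1-1/s$ in Theorem \ref{th:iso} can be removed.

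\end{document}
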